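# Wavepacket spreading in Wigner's band model, the Fokker–Planck limit and quantum-classical correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the energy spreading problem of Wigner's banded random matrix model in the ergodic regime, up to arbitrarily small powers of the bandwidth at both of its borders. We prove that the spreading profile converges to the displacement law of an explicit diffusion process on the semicircle. This gives the whole crossover from diffusion to saturation, the saturation profile, and the ergodicity of the eigenstates in the energy shell. It follows that the model violates quantal-classical correspondence (QCC) under the semiclassical scaling of any system with three or more freedoms.

---

The subject of this Letter is Wigner's banded random matrix (WBRM) model [1], $\mathcal H=\mathbf E+\mathbf W$ on $\ell^2(\mathbb Z)$. The matrix $\mathbf E$ is diagonal, with $E_n=n\Delta$. The matrix $\mathbf W$ is real symmetric. Its elements with $0<|n-m|\le b$ are independent centered Gaussians of variance $\sigma^2$, and the others vanish. These elements grow at most logarithmically with $n$, so $\mathcal H$ is almost surely self-adjoint with discrete spectrum. We study
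$$P_t(n)=\mathbb E\,|\langle n|e^{-i\mathcal Ht/\hbar}|0\rangle|^2,\qquad \delta E(t)^2=\sum_nE_n^2P_t(n).$$

The model is the usual random-matrix substitute for a suddenly perturbed chaotic system. The relevant scales are
$$\lambda=\sqrt{2b}\,\sigma,\quad \epsilon=\frac{b\Delta}{\lambda},\quad \tau_{\rm cl}=\frac{\hbar}{b\Delta},\quad \delta E_{\rm cl}=\sqrt2\,\lambda,\quad t_{\rm erg}=\frac{\tau_{\rm cl}}{\epsilon}.\tag1$$
A classical distribution spreads ballistically and reaches the width $\delta E_{\rm cl}$ in the time $\tau_{\rm cl}$. The *ergodic regime* of the model is $b^{1/2}\ll\sigma/\Delta\ll b^{3/2}$, that is, $1/b\ll\epsilon\ll1$. It lies between the *Wigner regime* and the *localization regime*.

Cohen, Izrailev and Kottos [2] argued from a random-walk picture and from simulations that the ergodic regime has a non-classical diffusive stage. They gave $\delta E^2=D_Et$ with $D_E\approx0.85\,\Delta^2b^{5/2}\sigma/\hbar$, followed by saturation at $t\sim t_{\rm erg}$. Later simulations supported this picture [3]. Ergodicity of the eigenstates in the shell was found numerically in [4].

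The rigorous results that we know concern band matrices without the slope $\Delta$. Diffusion was proved in [5] for up to $b^{1/3}$ collision times. The optimal scale was reached in [6,7], and the critical window was described in [8]. In these works the local density of states is the same at every site. In the WBRM model it varies, and at *every* energy it vanishes at the two edges of the shell, which are responsible for the saturation.

Our result is expressed by the semicircle $\rho$ and a generator $\mathcal L$ on $(-2,2)$:
$$\rho(u)=\frac{\sqrt{4-u^2}}{2\pi},\qquad \mathcal L=\frac{\pi}{3\rho}\,\partial_u\,\rho^2\,\partial_u .\tag2$$
Let $X_\tau$ be the diffusion generated by $\mathcal L$, started from its stationary density $\rho$. It never reaches $\pm2$, as shown below. Let $\hat\rho$ be the Fourier transform of $\rho$.

**Theorem.** *Fix $\kappa>0$, and let $b\to\infty$ with $b^{1/2+2\kappa}\le\sigma/\Delta\le b^{3/2-2\kappa}$.*

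*(i) At $t=\tau t_{\rm erg}$ the law of $E_n/\lambda$ under $P_t$ converges to the law of $X_\tau-X_0$, with all moments, uniformly for bounded $\tau$. In particular $\delta E(t)^2/\delta E_{\rm cl}^2\to F(\tau)=\frac12\mathbb E(X_\tau-X_0)^2$, and*
$$F'(0)=\frac8{9\pi},\qquad 1-e^{-\tau/6}\le F(\tau)\le1-e^{-8\tau/9\pi}.\tag3$$

*(ii) Averaged over any time window whose length is $\gg t_{\rm erg}$, however late it starts, this law converges to $\rho*\rho$, with all moments.*

*(iii) Let $\varphi_\alpha$ be the normalized projection of $|0\rangle$ on the eigenspace of the eigenvalue $E_\alpha$. For every $k$,*
$$\mathbb E\sum_\alpha|\varphi_\alpha(0)|^2\,\Big|\sum_n|\varphi_\alpha(n)|^2e^{ik(E_n-E_\alpha)/\lambda}-\hat\rho(k)\Big|^2\to0 .\tag4$$

By (4), a typical *individual* eigenstate fills the shell with a semicircular envelope. The initial slope in (3) corresponds to
$$D_E=\frac{16\sqrt2}{9\pi}\,\frac{\Delta^2b^{5/2}\sigma}{\hbar},\qquad \frac{16\sqrt2}{9\pi}\approx0.800 .$$
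This agrees with the variance of the $\Delta=0$ profile of [5].

The proof has three stages. We first prove a diffusion estimate for a slowly varying medium without edges. We then show that the edges are not felt, and finally we pass to real time. The first stage uses the characteristic flow [9,6]. Closing that flow with operator and Hilbert–Schmidt norms of resolvent blocks is an idea of Lai and Yang [10]. Removing the conserved mode by the Ward identity follows Yau and Yin [6]. Their theorems do not cover our medium, so we prove the estimate in full. From now on $\lambda=\hbar=1$.

**The medium without edges** is a ring of $L$ blocks of $b$ sites. Letters $x,y$ denote sites and $a,e$ denote blocks. We put $d_{aa'}=1+\operatorname{dist}(a,a')$, and $e\sim e'$ means $d_{ee'}\le2$. The band matrix $W$ has variances $S_{xy}=\mathbf 1(0<|x-y|\le b)/2b$. Vectors also act as diagonal matrices, and $\circ$ is the entrywise product. The *step* of a vector is its largest change over a distance $b$. "Overwhelming" probability means $1-O(b^{-j})$ for every $j$.

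**Proposition.** *Let $\Lambda=b^\delta$ with fixed $0<\delta\le\kappa/100$. Let $b^{-2+2\kappa}\le\eta\le b^{-\kappa}$ and $c\eta^{-1/2}\le L\le b$. Let $m$ be a vector such that $h=\operatorname{Im}m$ and $\gamma=-\operatorname{Im}(1/m+Sm)$ satisfy*
$$h\ge c,\quad \operatorname{step}h\le C\sqrt\eta,\quad \big||m|-1\big|\le C\Lambda\eta,\quad c\eta\le\gamma\le C\Lambda\eta .$$
*Put $G=(W+1/m+Sm)^{-1}$ and $\Theta=(|m|^{-2}-S)^{-1}$. With overwhelming probability, for all $a,a'$,*
$$\Big|\sum_{x\in a,\,y\in a'}\big(|G_{xy}|^2-\Theta_{xy}\big)\Big|\le\frac{\Lambda^{30}}\eta,\qquad \|G_{aa'}\|_{\rm HS}\le b^{-50}\ \text{ if }d_{aa'}\ge\frac{\Lambda^2}{\sqrt\eta}.\tag5$$

For the proof, let $W_s$ be a matrix Brownian motion with $W_1=W$. Until the end of this proof, $s\le t\le1$ are flow parameters and not physical times. Define
$$G_s=(W_s+1/m+sSm)^{-1},\qquad \Theta_s=\Theta^-_s=(|m|^{-2}-sS)^{-1},\qquad \Theta_s^+=(m^{-2}-sS)^{-1},$$
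$$\bar h=Sh,\qquad \gamma_s=\gamma+(1-s)\bar h,\qquad \ell_s=(\eta+1-s)^{-1/2}.$$
Then $c\le\ell_s^2\gamma_s\le C\Lambda$, and we have the Ward identities
$$\operatorname{Im}G_s=G_s\gamma_sG_s^*=G_s^*\gamma_sG_s,\qquad \Theta_s\gamma_s=h.\tag6$$
We write $\langle f,g\rangle=b^{-1}\sum_xf_xg_x$. The notation $A\preceq B$ means $|A|\le C(\log b)^CB$, and "negligible" means $O(b^{-20})$. We use repeatedly that $t-s\le\ell_s^{-2}$, that $\ell_t/b\le\Lambda^{-100}$, and that $\int_0^t\ell_s^{2+j}ds\preceq\ell_t^j$ for $j\ge0$.

The *propagators* are estimated first. For any vector $U$,
$$[\Theta_s^{-1}(hU)]_x=\gamma_{s,x}U_x-s\sum_yS_{xy}h_y(U_y-U_x).\tag7$$
The maximum principle shows that $\Theta_s$ has nonnegative entries and row sums at most $C\ell_s^2$. For $U_x=e^{\pm\alpha x/b}$ the sum in (7) is at most $C(\alpha^2+\alpha\sqrt\eta)U_x$. This is below $\gamma_{s,x}U_x/2$ if $\alpha=c'/\ell_s$ with $c'$ small. Taking minima of such supersolutions and periodizing gives
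$$(\Theta_s)_{xy}\le C\ell_s^2\,e^{-c'|x-y|/b\ell_s}.\tag8$$

The symbol $\hat S(p)=b^{-1}\sum_{j=1}^b\cos jp$ obeys $\hat S\ge-\frac12$, $|\hat S|\le1-c\min(1,b^2p^2)$ and $|\hat S|\le\pi/b|p|$. Fourier summation gives $(S^j)_{xy}\le Cb^{-1}(j^{-1/2}+L^{-1})$, with step at most $C/bj$ in $x$. Hence $T=S(1+\eta-sS)^{-1}$ has entries at most $C\ell_s/b$ and step $\preceq1/b$. Since $S\Theta_s=T+T(1+\eta-|m|^{-2})\Theta_s$,
$$(S\Theta_s)_{xy}\le C\Lambda\ell_s/b,\qquad \operatorname{step}_x(S\Theta_s)_{xy}\preceq\Lambda/b .\tag9$$

Next let $\|\phi\|=1$ and $\vartheta=\|(m^{-2}-sS)\phi\|$. Then $\|sS\phi\|\ge1-\vartheta-o(1)$. As $(1-z)^2\le3(1-z^2)$ on $[-\frac12,1]$, we get $\|(1-sS)\phi\|^2\le6\vartheta+o(1)$. But $|m^{-2}-1|\ge c$, so $\vartheta$ is bounded below. Conjugation by $e^{\alpha|x-y|/b}$, with $y$ fixed, changes $S$ by $O(\alpha)$ in norm. Therefore
$$\|(\Theta_s^+)_{aa'}\|\le Ce^{-cd_{aa'}}.\tag10$$

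The *test vectors* are the plane waves $e^{i\pi jx/2b}$ restricted to one block. Call this family $\mathcal F$. Expanding $S_{xy}$ in a Fourier series of period $4b$ gives
$$S=b^{-1}\sum_{f,g\in\mathcal F}c_{fg}\,fg^{\mathsf T}.\tag11$$
Only blocks $e\sim e'$ are coupled, and $\sum|c_{fg}|\preceq1$ for each such pair, by the bound on the Dirichlet kernel. The *weight* of a vector on a block is the least sum of absolute coefficients in an expansion over $\mathcal F$. By (11), the weight of $S\phi$ on $a$ is $\preceq\max|\langle g,\phi\rangle|$, taken over $g\in\mathcal F$ on blocks $e\sim a$.

The *flow equations* involve
$$G^+=G,\quad G^-=\bar G,\quad P^\pm=G\circ G^\pm,\quad D^\pm=P^\pm-\Theta^\pm,\quad Y_x=G_{xx}-m_x.$$
Both $D^\pm$ and $Y$ vanish at $s=0$. Itô's formula gives
$$dG=-G\,dW\,G+GRG\,ds,\qquad R=\operatorname{diag}(SY)+S\circ G,\tag12$$
and $dP^\pm=P^\pm SP^\pm ds+d\mathcal N^\pm$, where
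$$\begin{aligned}b\langle f,d\mathcal N^\pm g\rangle={}&\Big[\operatorname{Tr}f\,GRG\,gG^\pm+\operatorname{Tr}fGg\,(GRG)^\pm+\sum_{xy}S_{xy}(G^\pm fG)_{xy}(GgG^\pm)_{xy}\Big]ds\\&-\operatorname{Tr}dW\,(GgG^\pm fG+G^\pm fGgG^\pm).\end{aligned}\tag13$$

The *bootstrap* runs up to the last time $t_*\le1$ before which, for all blocks and all $f,g\in\mathcal F$,

- (a) $\|G_{aa'}\|\le\Lambda^2\ell_s$;
- (b) $\|G_{aa'}\|_{\rm HS}\le b^{-50}$ if $d_{aa'}\ge\Lambda^2\ell_s$;
- (c) $|\langle f,Y\rangle|\le\Lambda^{10}\ell_s/b$;
- (d) $|\langle f,D^\pm g\rangle|\le\Lambda^{30}\ell_s^2/b$.

Fix $t$ in a grid of mesh $b^{-300}$. We show that, with overwhelming probability, $t\le t_*$ implies (a)–(d) at $t$ with an extra factor $\frac12$. Since $\|G_s\|\le Cb^2$, the modulus of continuity of $W_s$ then carries (a)–(d) to the next grid point. Thus $t_*=1$, which gives (5).

For $s\le t_*$, the bounds (6), (9), (11) and (a)–(d) imply
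$$\|G_{aa'}\|_{\rm HS}^2\le C\Lambda b\ell_s,\quad \sum_e\|G_{ae}\|\le C\Lambda^4\ell_s^2,\quad \|\mathbf 1_aG\|^2\le C\Lambda^2\ell_s^3,\quad \|R\|\preceq\frac{\Lambda^{10}\ell_s}b.\tag14$$

All martingales are stopped at $t_*$ and estimated by a matrix Freedman inequality (cf. [11]). Let $M$ be a continuous Hermitian $N\times N$ martingale with $M_0=0$ and $dM\,dM\le v_s\,ds$, where $v_s$ is deterministic. The second derivative of $\operatorname{Tr}e^M$ in a direction $B$ is at most $\operatorname{Tr}e^MB^2$. Hence $\mathbb E\operatorname{Tr}e^{zM_t}\le N\exp(\frac12z^2\int v)$ for real $z$, and $\|M_t\|\preceq(\int v)^{1/2}$ with overwhelming probability. Non-Hermitian martingales are covered by Hermitian dilation.

*To improve (a)*, integrate (12). By (14) the drift contributes $\preceq\Lambda^{12}\ell_t^2/b$. For $Z=G\mathbf 1_{a'}G^*\ge0$, the inequality $|Z_{xy}|^2\le Z_{xx}Z_{yy}$ gives
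$$dW\,Z\,dW\le2\max_x\sum_yS_{xy}Z_{yy}\,ds\le C\Lambda\ell_s\,ds.$$
So we may take $v_s=C\Lambda\ell_s\cdot\Lambda^2\ell_s^3$. We obtain $\|G_{aa'}\|\preceq\Lambda^{3/2}\ell_t$.

*To improve (b)*, let $q_{aa'}=b^{-1}\|G_{aa'}\|_{\rm HS}^2$ and $\Phi=\sum d_{aa'}^{\,p}\,q_{aa'}$, with $p$ large and fixed. For $e\sim e'$ we have $d_{aa'}\le d_{ae}+d_{e'a'}$. By Schur's test and (14), the term $GRG$ contributes at most $C_p\|R\|\Lambda^4\ell_s^2\Phi\le\ell_s^2\Phi$ to the drift of $\Phi$. The quadratic variation of $G$ contributes at most
$$\sum_{a,a',\,e\sim e'}q_{ae}\,q_{e'a'}\,(d_{ae}+d_{e'a'})^p .$$
By (8), (b) and (d), $\sum_aq_{ae}\le C\ell_s^2$, and the part with $d_{ae}>\Lambda\ell_s$ is $o(\ell_s^2)$.

Let $d\le d'$ be the two distances in the last display. If $d>\Lambda\ell_s$, use $(d+d')^p\le2^pd'^p$. Otherwise use $(d+d')^p\le3d'^p+((p+1)\Lambda\ell_s)^p$. The drift is then at most $C_0\ell_s^2\Phi+b^{C_0}((p+1)\Lambda\ell_s)^p$, with $C_0$ *independent of $p$*. Gronwall's inequality gives
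$$\mathbb E\,\Phi_{t\wedge t_*}\le b^{C_0'}\big((p+1)\Lambda\ell_t\big)^p,$$
with $C_0'$ also independent of $p$. Markov's inequality improves (b), because $p$ is arbitrary.

*To improve (c)*, put $f_s=f+(t-s)S\Theta_t^+f$. It solves $\partial_sf_s=-S\Theta_s^+f_s$, and by (10) its total weight is $\preceq1$. From (12),
$$\langle f,Y_t\rangle=\int_0^t\Big\langle f_s,\ D^+SY\,ds+\operatorname{diag}\big[G(S\circ G)G\,ds-G\,dW\,G\big]\Big\rangle .$$
For a test vector on block $a$ the three terms are bounded as follows.

- The first is $\preceq\Lambda^{42}\ell_s^4/b^2$, by (b)–(d).
- The second is at most $b^{-2}\sum_{e\sim e'}\|G_{ee'}\|_{\rm HS}\|G_{ea}\|\,\|G_{ae'}\|_{\rm HS}\preceq\Lambda^5\ell_s^3/b$.
- The third has variance rate at most $Cb^{-3}\sum_{e\sim e'}\|G_{ea}\|^2\|G_{ae'}\|_{\rm HS}^2\preceq\Lambda^7\ell_s^4/b^2$.

Thus $\langle f,Y_t\rangle\preceq\Lambda^5\ell_t/b$.

*To improve (d)*, define $f_s$ and $g_s$ in the same way with $\Theta^\pm_t$. Since $\partial_s\Theta^\pm=\Theta^\pm S\Theta^\pm$,
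$$\langle f,D_t^\pm g\rangle=\int_0^t\big\langle f_s,\,(D^\pm SD^\pm ds+d\mathcal N^\pm)\,g_s\big\rangle.\tag15$$
Put $r=\ell_t/\ell_s$. Call two blocks *close* if $d_{aa'}\le2\Lambda^2\ell_s$. By (8), (10) and (b), only close pairs contribute non-negligibly.

For elements of $\mathcal F$ the quadratic term is $\preceq\Lambda^{62}\ell_s^5/b^2$. By (8)–(10), the total weight of $f_s$ is $\preceq\Lambda^2r^2$. The weight of $g_s$ on the blocks close to a given one is $\preceq\Lambda^3r$. So the quadratic term contributes $\preceq\Lambda^{67}\ell_t^3/b^2$ to (15).

Now let $f,g$ be any vectors bounded by $1$ and supported on blocks $a,a'$. By (13) and (14), the drift of $\langle f,d\mathcal N^\pm g\rangle$ is at most
$$\frac Cb\|G_{aa'}\|_{\rm HS}\|R\|\sum_{e\sim e'}\|G_{ae}\|\,\|G_{e'a'}\|_{\rm HS}+\frac C{b^2}\sum_{e\sim e'}\|G_{ea}\|\,\|G_{ae'}\|_{\rm HS}\|G_{ea'}\|\,\|G_{a'e'}\|_{\rm HS}\preceq\frac{\Lambda^{15}\ell_s^4}{b}.$$
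Its variance rate is at most
$$Cb^{-3}\|G_{aa'}\|_{\rm HS}^2\sum_{e\sim e'}\|G_{ea'}\|^2\|G_{ae'}\|^2\preceq\Lambda^{11}\ell_s^6/b^2.$$
Write a deterministic test kernel as a sum of such products $f\otimes g$. Define its *cost* as the sum of $\|f\|_\infty\|g\|_\infty$ over the close terms. The last two bounds give
$$\text{cost}\preceq Ar^2\ \text{ for all }s\quad\Longrightarrow\quad\text{integral against }d\mathcal N^\pm\ \preceq A\Lambda^{15}\ell_t^2/b.\tag16$$
For $D^+$ the cost of $f_s\otimes g_s$ is $\preceq1$, and (d) is improved.

For $D=D^-$ the cost is of order $r^3$, and we must *remove the conserved mode*. Put $\phi=S\Theta_tf$, $\psi=S\Theta_tg$ and $\omega=\phi\psi/\bar h$. By (9), $\phi$ and $\psi$ have size $\preceq\Lambda\ell_t$ and step $\preceq\Lambda$. So $\omega$ has size $\preceq\Lambda^2\ell_t^2$ and step $\preceq\Lambda^2\ell_t$. Each of the three is negligible outside $O(\Lambda\ell_t)$ blocks. Since $\gamma_s=\gamma_t+(t-s)\bar h$,
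$$\begin{aligned}f_s\otimes g_s-(t-s)S\omega\otimes\gamma_s={}&f\otimes g+(t-s)\big[f\otimes\psi+\phi\otimes g-S\omega\otimes\gamma_t\big]\\&+(t-s)^2\big[\phi\otimes\psi-S\omega\otimes\bar h\big].\end{aligned}\tag17$$
The first line on the right costs $\preceq\Lambda^6r$. On a close pair of blocks, choose a site $o$ in the first block and write the last bracket as
$$\phi\otimes(\psi-\psi_o)-S\omega\otimes(\bar h-\bar h_o)+(\psi_o\phi-\bar h_oS\omega)\otimes1 .$$
Each term has size $\preceq\Lambda^4\ell_t\ell_s$, and $O(\Lambda^3\ell_t\ell_s)$ pairs matter. Hence (17) costs $\preceq\Lambda^7r^2$, and by (16) it contributes $\preceq\Lambda^{22}\ell_t^2/b$.

The subtracted kernel is handled by (6), which gives $D\gamma_s=J$ with $J=\operatorname{Im}Y$. Differentiating, we find $d\mathcal N^-\gamma_s=dJ-(\Theta_s+D)SJ\,ds$. Integration by parts yields
$$\int_0^t(t-s)\langle S\omega,d\mathcal N^-\gamma_s\rangle=\int_0^t\Big[\langle\omega-(t-s)\Theta_sS\omega,\,SJ\rangle-(t-s)\langle S\omega,DSJ\rangle\Big]ds.\tag18$$
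By (c) and (d), the second term contributes $\preceq\Lambda^{45}\ell_t^3/b^2$. For the first, (6) gives $(t-s)\Theta_sSh=h-\Theta_s\gamma_t$, and so
$$[\omega-(t-s)\Theta_sS\omega]_x=\frac{\omega_x}{h_x}(\Theta_s\gamma_t)_x+(t-s)\sum_y(\Theta_sS)_{xy}\,h_y\Big(\frac{\omega_x}{h_x}-\frac{\omega_y}{h_y}\Big).$$
By (8) and the bound on the row sums, this is $\preceq\Lambda^3\ell_t\ell_s$. It is negligible outside $O(\Lambda\ell_t)$ blocks. Since $SJ\preceq\Lambda^{10}\ell_s/b$, the first term of (18) contributes $\preceq\Lambda^{14}\ell_t^2/b$. Altogether $\langle f,D_tg\rangle\preceq\Lambda^{22}\ell_t^2/b$. This improves (d) and proves the Proposition. ∎

**We now return to the WBRM model**, where $\Delta=\epsilon/b$ and $t_{\rm erg}=\epsilon^{-2}$. The moment $\mathbb E(\mathcal H^j)_{00}$ involves only sites with $|E_x|\le j\epsilon$. It therefore has the same limit as for $\mathbf W$ alone, namely the $j$th moment of $\rho$ [12].

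Fix $\beta>0$ and put $\eta=\beta\epsilon^2/2$. For $0\le E<\Delta$ let $\mathcal G=(\mathcal H-E-i\eta)^{-1}$ and $u_x=E_x-E$. Define
$$\langle\!\langle\,\cdot\,\rangle\!\rangle=\frac\eta\pi\int_0^\Delta dE\;\mathbb E[\,\cdot\,],\qquad \mu=\Big\langle\!\!\Big\langle\sum_{x,y}|\mathcal G_{yx}|^2\,\delta_{(u_x,u_y)}\Big\rangle\!\!\Big\rangle .$$
Shifting all sites by one shifts $\mathcal H$ by $\Delta$ in law. It follows that $\mu$ is a probability measure, and that both of its marginals tend to $\rho$. With $\chi_\tau(k)=\sum_nP_{\tau/\epsilon^2}(n)e^{ikE_n}$, Plancherel's identity gives
$$\int e^{ik(u'-u)}\,d\mu(u,u')=\beta\int_0^\infty e^{-\beta\tau}\chi_\tau(k)\,d\tau.\tag19$$

The *edges of the shell* are best described by the coordinate $\xi=\operatorname{artanh}(u/2)$, in which
$$\mathcal L=\tfrac1{12}\cosh^3\!\xi\;\partial_\xi^2,\qquad \rho\,du=\tfrac2\pi\cosh^{-3}\!\xi\;d\xi .\tag20$$
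Thus $X$ is a time-changed Brownian motion on the whole $\xi$ axis, and it does not reach the edges. To transfer this fact to the quantum problem we hide the edges behind an absorber.

Fix a large $K$. Let $w=(K-|\xi|)_+$, with $w=0$ for $|u|\ge2$. Take a fixed convex function of $w$, smooth for $w>0$, that equals $w^6$ near $0$ and has slope $4$ for $w\ge2$. Divide it by $K$ and round it off concavely at the value $1$. This gives a $C^3$ function $U$ that equals $1$ for $|\xi|\le K/2$. With $\Lambda=b^{\kappa/100}$, define
$$\Gamma=\min\big\{\Lambda,\ C_1e^{3K}(w^{-2}-\tfrac19)_+\big\},\qquad \hat U=U+\Lambda^{-5/2}.$$
We have $\mathcal LU\le0$ for $w\ge2$. For $w\le2$ we have $\mathcal LU\le Ce^{3K}w^4/K$ and $U\ge cw^6/K$. Where $\Gamma=\Lambda$, this gives $\mathcal LU=O(\Lambda^{-2})$. So for a suitable $C_1$, independent of $K$,
$$\mathcal L\hat U\le\beta\,\Gamma\hat U\quad\text{everywhere.}\tag21$$

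Close the $L=\lceil8/\epsilon\rceil$ blocks around the origin into a ring, adding independent couplings across the seam. Let $v(u)$ be smooth, with $v=u$ for $|\xi|\le K+2$, $v=0$ for $|u|\ge3$, and $\sup|v|<2$. On the ring put
$$m=m_0-\epsilon^2\,\frac{m_0''/6+i\beta(1+\Gamma)/2}{1-m_0^{-2}},\qquad m_0=\frac v2+i\sqrt{1-\frac{v^2}4},$$
evaluated at $u_x$. The Lipschitz constant of $\Gamma$ is $O(\Lambda^{3/2})$, and $\sum_yS_{xy}(u_y-u_x)^2=\epsilon^2/3+O(\epsilon^3)$. Taylor expansion gives
$$1/m+Sm=v-i\eta(1+\Gamma)+O(\Lambda^2\epsilon^3),\tag22$$
so the Proposition applies. For any $C^3$ function $\varphi$ that is constant outside $|\xi|\le K$, (7) gives
$$\Theta^{-1}(h\varphi)=\eta\big[(1+\Gamma)\varphi-\beta^{-1}\mathcal L\varphi\big]+O(\Lambda^2\epsilon^3).\tag23$$

By (5) we may replace $|G_{yx}|^2$ by $\Theta_{yx}$ inside $\langle\!\langle\sum_{x,y}\cdots\rangle\!\rangle$, with error $o(1)$. This holds against weights that are $O(\Lambda^2)$ and vary by $o(1)$ within blocks, because $\Lambda^{32}/\epsilon b\to0$. Exceptional events do not matter, since $\|G\|$ and $\|\mathcal G\|$ are $O(1/\eta)$.

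Let $B$ be the union of the blocks inside $|\xi|\le K/2$. By (21), (23) and positivity, $\eta\Theta\mathbf 1_B\le2h\hat U$. The function $\Gamma^2U$ is at most $Ce^{6K}/K$, and its support has $\rho$-measure at most $Ce^{-3K}$. Therefore
$$\Big\langle\!\!\Big\langle\sum_{x\in B,\,y}\Gamma_y^2|G_{yx}|^2\Big\rangle\!\!\Big\rangle\le\frac{Ce^{3K}}K+o(1).\tag24$$
Here and in (26), $C$ does not depend on $K$.

The wave $\Psi=G|x\rangle$, with $x\in B$, *does not cross the absorber*. To see this, let $\tilde G$ be built like $G$ but with $\Gamma\equiv\Lambda$. Let $\tilde\zeta$ be the indicator of the complement of $|\xi|<K+\frac12$. The two operators coincide there, so $\tilde\zeta\Psi=\tilde G[W,\tilde\zeta]\Psi$. Apply the Proposition to $\tilde G$, with $\Lambda\eta$ in place of $\eta$ and with $\delta=\kappa/1000$. Its decay range is $O(\Lambda^{-3/10}/\epsilon)=o(L)$ blocks. Hence $\Psi$ has norm $O(b^{-40})$ within $b$ sites of $|\xi|=K+1$, with overwhelming probability.

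Let $\zeta$ be the indicator of $|\xi|\le K+1$, and put $\Psi_1=\zeta\Psi-\mathcal G|x\rangle$. By (22) and the last estimate,
$$(\mathcal H-E-i\eta)\Psi_1=i\eta\Gamma\zeta\Psi+\Psi_2,\qquad \|\Psi_2\|=O(\Lambda^2\epsilon^3)\|\Psi\|+O(b^{-30}).$$
Take the imaginary part of the scalar product with $\Psi_1$, and drop the term $-\sum_y\Gamma_y|\zeta_y\Psi_y|^2\le0$. This gives
$$\|\Psi_1\|^2\le2\sum_y\zeta_y\Gamma_y\,|\mathcal G_{yx}|\,|G_{yx}|+\|\Psi_2\|^2/\eta^2.\tag25$$
Sum over $x\in B$ and average. The last term contributes $o(1)$. The second marginal of $\mu$ gives mass at most $Ce^{-3K}+o(1)$ to the support of $\zeta\Gamma$. The Cauchy–Schwarz inequality and (24) then yield
$$\limsup_{b\to\infty}\ \big\langle\!\big\langle\,\|(\zeta G-\mathcal G)\mathbf 1_B\|_{\rm HS}^2\,\big\rangle\!\big\rangle\le CK^{-1/2}.\tag26$$

We can now *identify the limit of $\mu$*. Take $f,\varphi\in C_c^\infty(-2,2)$ and $g=\varphi-\beta^{-1}\mathcal L\varphi$. For large $K$, (23) gives $\eta\Theta g=h\varphi+o(1)$. Use (5) and (26), and let $K\to\infty$ after $b\to\infty$. We obtain
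$$\int f(u)g(u')\,d\mu\to\int f\varphi\,\rho\,du .$$
For any limit point of $\mu$, integrating $f(u)$ out leaves a measure $Q(u')\rho(u')du'$ with $|Q|\le\|f\|_\infty$. The last display says that $(\beta-\mathcal L)Q=\beta f$.

This equation has only one bounded solution. Indeed, by (20) the square of a bounded homogeneous solution is convex on the whole $\xi$ axis. It is therefore constant, and hence zero. So $Q=\beta\int_0^\infty e^{-\beta\tau}e^{\tau\mathcal L}f\,d\tau$. By (19), for every $\beta>0$,
$$\int_0^\infty e^{-\beta\tau}\chi_\tau(k)\,d\tau\ \to\ \int_0^\infty e^{-\beta\tau}\,\mathbb E\,e^{ik(X_\tau-X_0)}\,d\tau.\tag27$$

**The passage to real time** rests on the fact that $\chi_\tau$ is an autocorrelation function. Consider bounded random operators that are covariant under shifts of $\mathbf W$, with the scalar product $(A,A')=\mathbb E(A^*A')_{00}$. The map $A\mapsto A(t)=e^{i\mathcal Ht}Ae^{-i\mathcal Ht}$ preserves covariance, because the phases produced by a shift cancel. It also preserves $\mathbb EA_{00}$, as one sees by inserting a sum over a site $x$ after $e^{i\mathcal Ht}$ and shifting by $-x$. So it extends to a unitary group. The operator $A_k=e^{-ik\mathcal H}e^{ik\mathbf E}$ is covariant, and
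$$\chi_\tau(k)=\big(A_k,\,A_k(\tau/\epsilon^2)\big)=\int e^{i\Omega\tau}\,\nu_b(d\Omega),\tag28$$
where $\nu_b$ is a probability measure.

By reversibility, $\mathbb E\,e^{ik(X_\tau-X_0)}$ is a mixture of decaying exponentials in $|\tau|$ and of the constant $|\hat\rho(k)|^2$. It is therefore the characteristic function of a probability measure $\nu$ with $\nu\{0\}=|\hat\rho(k)|^2$. Equation (27) states that the Stieltjes transforms of $\nu_b$ converge to that of $\nu$. Thus $\nu_b\to\nu$ weakly, and $\chi_\tau(k)$ converges uniformly for bounded $\tau$.

Since $A_k|0\rangle=e^{-ik\mathcal H}|0\rangle$, the $j$th derivative of $A_k$ in $k$ has squared norm $\mathbb E(\mathcal H^{2j})_{00}=O(1)$. By (28), all moments of $E_n$ are bounded uniformly in $b$ and $t$. This proves the convergence in (i).

For (3), write $F(\tau)=\int(1-e^{-z\tau})\,d\varsigma(z)$, where $\varsigma$ is the spectral measure of $-\mathcal L$ in the unit vector $u\in L^2(\rho)$. Its mean is $\frac\pi3\int\rho^2du=8/9\pi$. This gives $F'(0)$, and Jensen's inequality gives the upper bound. The Poincaré inequality of the Legendre operator and $\rho\le1/\pi$ give
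$$\operatorname{Var}_\rho f\le\frac1{2\pi}\int(4-u^2)f'^2\,du=6\cdot\frac\pi3\int\rho^2f'^2\,du .$$
So the gap of $-\mathcal L$ is at least $\frac16$, which is the lower bound.

For *arbitrarily long times*, let $\bar A_k=\sum_\alpha\Pi_\alpha A_k\Pi_\alpha$, where the $\Pi_\alpha$ are the eigenprojections of $\mathcal H$. This is the infinite-time average of $A_k(t)$, so $(\bar A_k,\bar A_k)=\nu_b\{0\}$. Weak convergence gives $\limsup\nu_b\{0\}\le|\hat\rho(k)|^2$. On the other hand, the identity operator is an invariant unit vector, and
$$(1,\bar A_k)=\mathbb E(e^{-ik\mathcal H})_{00}\to\hat\rho(k).$$
These two facts force
$$\nu_b\{0\}\to|\hat\rho(k)|^2,\qquad \mathbb E\,\big\|(\bar A_k-\hat\rho(k))|0\rangle\big\|^2\to0 .$$
The second quantity dominates the left side of (4), which proves (iii).

The average of $\chi_\tau$ over any window of length $\tau_1$ differs from $\nu_b\{0\}$ by at most $\int_{\Omega\ne0}\min(1,2/|\Omega|\tau_1)\,d\nu_b$. This tends to zero as $b,\tau_1\to\infty$, because $\nu_b\to\nu$ and the atoms at zero converge. This proves (ii) and completes the proof of the Theorem. ∎

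**The consequence for QCC** follows from the semiclassical scaling $\Delta\propto\hbar^d$, $b\propto\hbar^{1-d}$, $\sigma\propto\hbar^{(d-1)/2}$ of a system with $d$ freedoms [2]. It gives $\sigma/\Delta\propto b^{1/2+1/(d-1)}$, which lies in the range of the Theorem for every $d\ge3$. Restoring units,
$$t_{\rm erg}=\frac{\tau_{\rm cl}^2\,\delta E_{\rm cl}}{\sqrt2\,\hbar}.$$
By (i), $\delta E(t)/\delta E_{\rm cl}\to0$ at every fixed time as $\hbar\to0$, while the classical distribution saturates within a few $\tau_{\rm cl}$. The failure of QCC that was argued in [2] and observed in [3] is thus a theorem for the WBRM model. The random-matrix wavepacket does reach the classical width, but it is late by a factor of order $1/\hbar$, and it approaches that width along the parameter-free curve $F$.

Our results are limits on the scale of the shell, for Gaussian couplings with a flat band profile. The coefficient $D_E$ is obtained as the initial slope of the limiting curve, and we give no rate of convergence. We have not treated the two borders of the ergodic regime. The upper border $\sigma/\Delta\sim b^{3/2}$ contains the case $d=2$, and there localization corrections to (2) are expected.

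---

[1] E. P. Wigner, Ann. Math. **62**, 548 (1955); **65**, 203 (1957).

[2] D. Cohen, F. M. Izrailev and T. Kottos, Phys. Rev. Lett. **84**, 2052 (2000); arXiv:chao-dyn/9909015.

[3] T. Kottos and D. Cohen, Phys. Rev. E **64**, 065202(R) (2001); M. Hiller, D. Cohen, T. Geisel and T. Kottos, arXiv:cond-mat/0506300.

[4] G. Casati, B. V. Chirikov, I. Guarneri and F. M. Izrailev, arXiv:cond-mat/9607018.

[5] L. Erdős and A. Knowles, arXiv:1002.1695.

[6] H.-T. Yau and J. Yin, arXiv:2501.01718.

[7] L. Erdős and V. Riabov, arXiv:2506.06441.

[8] P. Ghosal and G. Remy, arXiv:2611.15085.

[9] P. von Soosten and S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. **24** (2019); S. Dubova and K. Yang, arXiv:2412.15207.

[10] X. Lai and F. Yang, arXiv:2609.24426.

[11] J. A. Tropp, Electron. Commun. Probab. **16**, 262 (2011).

[12] L. V. Bogachev, S. A. Molchanov and L. A. Pastur, Math. Notes **50**, 1232 (1991).
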